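\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ocp}{\operatorname{ocp}}
\newcommand{\oct}{\operatorname{oct}}
\newcommand{\STAB}{\operatorname{STAB}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zerovec}{\mathbf{0}}
\newcommand{\onevec}{\mathbf{1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title{Winding Numbers and Stable Set Polytopes of Graphs Without Two
Disjoint Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Winding Numbers and Stable Set Polytopes}
\institute{}
\maketitle

\begin{abstract}
Conforti, Fiorini, Huynh and Weltge proved that the stable set polytope of an
$n$-node graph without two disjoint odd cycles has an extended formulation of
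size $O(n^2)$, computable in polynomial time. We give a shorter proof. It
starts from the same theorem of Lov\'asz and Slilaty, but then treats the
graph as a whole. Winding numbers in a punctured projective plane give $O(n)$
totally unimodular systems, and a single disjunction of these gives the
formulation. No gadgets and no composition theorem for small separations are
needed.
\end{abstract}

\section{Introduction}

Total unimodularity is the best understood reason for an integer program to be
easy. The next case, in which all subdeterminants of the constraint matrix are
at most $2$ in absolute value, was settled algorithmically by Artmann,
Weismantel and Zenklusen~\cite{AWZ17}. Stable sets provide a basic example.
For a simple graph $G=(V,E)$ with edge-node incidence matrix $M$, the
\emph{stable set polytope} is
\[
  \STAB(G) = \conv\{x \in \{0,1\}^V \mid Mx \le \onevec\}.
\]
The subdeterminants of $M$ are at most $2$ in absolute value exactly when
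$\ocp(G)\le 1$, where $\ocp(G)$ is the largest number of node-disjoint odd
cycles in $G$~\cite{GKS95}.

An efficient algorithm need not come with a small linear program. For these
graphs, Conforti, Fiorini, Huynh and Weltge~\cite{CFHW} showed that there is
one. A system of linear inequalities whose solution set projects onto a
polyhedron $P$ is an \emph{extended formulation} of $P$, and its \emph{size}
is the number of inequalities. We give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Given a graph $G$ with $n$ nodes and $\ocp(G)\le 1$, one can construct in
polynomial time an extended formulation of $\STAB(G)$ of size $O(n^2)$.
\end{theorem}

Paat, Walsh and Xu~\cite{PWX} reproved the $4$-connected case as part of a
result on cographic matrices. Fiorini, Joret, Weltge and Yuditsky~\cite{FJWY}
gave a polynomial algorithm for the stable set problem when $\ocp(G)$ is
bounded. We know of no earlier proof of the full Theorem~\ref{thm:main} other
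than the one in~\cite{CFHW}.

Like that proof, ours relies on a theorem of Lov\'asz (see~\cite{Seymour95}
and~\cite{KO13}), in the signed form due to Slilaty~\cite{Slilaty07}. A
\emph{signed graph} is a loopless graph, possibly with parallel edges, in
which each edge is declared odd or even. The parity of a walk is the sum of
the parities of its edges. For a graph or signed graph $H$, let $\oct(H)$ be
the least number of nodes meeting all odd cycles. A \emph{parity embedding} of
$H$ is an embedding in the projective plane in which the one-sided cycles are
exactly the odd cycles.

\begin{theorem}[Lov\'asz; Slilaty~\cite{Slilaty07}]\label{thm:LS}
Every simple $4$-connected signed graph $H$ with $\ocp(H)\le 1$ and
$\oct(H)\ge 4$ has a parity embedding.
\end{theorem}

The general theorem of~\cite{Slilaty07} has two more outcomes: the all-odd
$K_5$, and a $1$-, $2$- or $3$-sum with a signed graph that has no odd cycle.
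Our hypotheses exclude both. Apart from Theorem~\ref{thm:LS}, we assume only
textbook facts about polyhedra and surfaces.

The case $\oct(G)\le 3$ of Theorem~\ref{thm:main} is easy. Otherwise,
Theorem~\ref{thm:LS} implies that $G$ consists of an embedded part and of
arbitrary bipartite pieces, each attached along at most three nodes. The proof
in~\cite{CFHW} then has two stages. The first handles embedded graphs, through
circulations in an alternating orientation of the dual. The second replaces
the pieces by gadgets and restores them one at a time. This needs a
composition theorem, which rests on the structure of facets of stable set
polytopes, a subadditivity lemma and a case analysis of the gadgets.

We replace both stages by one construction, based on two observations. First,
the winding numbers of the cycles of $G$ around a point of the projective
plane define a totally unimodular system. Winding numbers make sense for
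drawings with crossings, so the bipartite pieces can simply be drawn inside
faces. This gives $O(n)$ systems with $2|E|$ inequalities each. Second, we
branch on the \emph{largest} piece that contains a slack edge. All larger
pieces are then described by equations, which brings the total size down to
$O(n^2)$.

The other ingredients have precedents. The unbounded polyhedron $P(G)$ below,
and the view of slack edges as a one-sided dual cycle, come
from~\cite{CFHJW,CFHW}. Our reduction to the $4$-connected case is a variant
of the star structures of~\cite{CFHW}. Gerards~\cite{Gerards89,Gerards94} used
orientations to reduce the stable set problem in graphs with no odd $K_4$ to
network flows. Our systems are of that kind, and are closely related to those
of Seb\H{o}~\cite{Sebo07} for the cyclic stable sets of Bessy and
Thomass\'e~\cite{BT07}. Double covers, which underlie their total
unimodularity, are also used for stable sets in embedded graphs by Fiorini,
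Kober and McFarland~\cite{FKM}. Everything we take from these papers is proved
below.

\paragraph{Outline}
Section~\ref{sec:structure} derives the decomposition of $G$ from
Theorem~\ref{thm:LS}. Section~\ref{sec:polyhedron} introduces $P(G)$ and the
totally unimodular systems. Section~\ref{sec:formulation} gives the
formulation and proves Theorem~\ref{thm:main}, assuming one lemma. That lemma
is proved in Section~\ref{sec:winding} using winding numbers.

\section{The structure of graphs without a small odd cycle transversal}
\label{sec:structure}

In this section $G=(V,E)$ is a connected $n$-node graph with $\ocp(G)=1$ and
$\oct(G)\ge 4$.

Let $W\subseteq V$. A \emph{bridge} of $W$ is a subgraph formed either by one
edge with both ends in $W$, or by a component of $G-W$ and the edges joining
it to $W$. Its nodes in $W$ are its \emph{attachments}. The bridges partition
$E$. A \emph{$W$-path} is a path with two distinct ends in $W$ and no other
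node in $W$. Each $W$-path lies in one bridge, and so does each cycle with at
most one node in $W$. Every other cycle is a concatenation of $W$-paths.

\begin{definition}
The set $W$ is a \emph{frame} if each of its bridges is bipartite and has at
most three attachments. Its \emph{torso} is the signed graph $H$ on $W$ that
has one odd edge $uv$ if an odd $W$-path joins $u$ and $v$, and one even edge
$uv$ if an even $W$-path does.
\end{definition}

We write $e_R$ for the edge of $H$ that represents the $W$-path $R$. Since a
bridge $B$ of a frame is bipartite, the edges $e_R$ with $R\subseteq B$ form a
simple complete graph $K_B$ on the attachments of $B$.

\begin{theorem}\label{thm:structure}
One can find in polynomial time a frame $W$ and a parity embedding of its
torso $H$ such that
\begin{enumerate}[(i)]
\item every face is an open disk bounded by a cycle,
\item for every bridge $B$, the graph $K_B$ lies on the boundary of a face
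$f_B$, and
\item $\sum_B |V(B)| \le 6n$, where the sum is over all bridges.
\end{enumerate}
\end{theorem}

We first check that every torso inherits the hypotheses on $G$.

\begin{lemma}\label{lem:torso}
The torso $H$ of a frame satisfies $\ocp(H)=1$ and $\oct(H)\ge 4$. Moreover,
$H$ is simple and all its triangles are even.
\end{lemma}

\begin{proof}
An odd cycle $C$ of $G$ lies in no bridge, so it is a concatenation of
$W$-paths. These give an odd cycle of $H$ on $V(C)\cap W$. Hence
$\oct(H)\ge\oct(G)\ge 4$.

Suppose that $H$ has two disjoint odd cycles. Replacing their edges by
$W$-paths gives two odd closed walks in $G$. They share a node because
$\ocp(G)=1$, and this node is outside $W$. The bridge containing it has two
attachments on each of the two cycles, a contradiction.

So each odd cycle of $H$ meets all odd cycles, and therefore has at least four
nodes. This gives the last assertion, as two parallel edges of $H$ would form
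an odd cycle. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:structure}]
Start with the frame $W=V$. Suppose that $H-X$ is disconnected for some
$X\subseteq W$ with $|X|\le 3$. Since $\oct(G)\ge4$, some component $D$ of
$G-X$ contains an odd cycle, and then $G-V(D)$ is bipartite. Let
$W':=X\cup(W\cap V(D))$. A component of $G-W'$ inside $D$ is also a component
of $G-W$, with the same bridge. Any other component of $G-W'$ is a component
of $G-X$, so its bridge lies in $G-V(D)$ and has all its attachments in $X$.
Thus $W'$ is a frame. It is smaller than $W$, because $W\cap V(D)$ lies in one
component of $H-X$. We replace $W$ by $W'$ and repeat.

In polynomial time we reach a frame with no such set $X$. As $\oct(H)\ge4$
forces $|W|\ge5$, its torso is $4$-connected. By Lemma~\ref{lem:torso} and
Theorem~\ref{thm:LS}, it has a parity embedding.

A non-contractible closed curve meets every one-sided cycle, so it meets $H$
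in at least $\oct(H)\ge4$ points. Property~(i) holds for every embedded
$2$-connected graph that meets each non-contractible closed curve in at least
two points~\cite[Section~5.5]{MT01}.

Property~(ii) is clear unless $K_B$ is a triangle. In that case $K_B$ is even,
so it bounds a disk. The graph $H-V(K_B)$ is connected and contains a
one-sided cycle, so it lies outside this disk. Since $H$ is simple, the
interior of the disk is a face.

For~(iii), Euler's formula gives $|E(H)|\le 3|W|$. Hence the edges of $G[W]$
contribute at most $6|W|$ to the sum. A component of $G-W$ with $k$ nodes
contributes at most $k+3\le 4k$.

It remains to compute the embedding. Its lift to the sphere is an embedding of
the graph $\tilde H$ on $W\times\Z_2$ in which $(u,i)$ and $(v,j)$ are
adjacent if $H$ has an edge $uv$ of parity $i+j$. If $X\subseteq W$ and
$|X|\le2$, then $H-X$ is connected and has an odd cycle. So its preimage in
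$\tilde H$ is connected, and each node of $X\times\Z_2$ has a neighbor in this
preimage. Hence $\tilde H$ is $3$-connected, and by Whitney's theorem its
embedding in the sphere is unique. A planarity algorithm finds the facial
cycles of $\tilde H$, and these project onto the facial cycles of $H$. \qed
\end{proof}

\section{The unbounded polyhedron}
\label{sec:polyhedron}

Following~\cite{CFHJW,CFHW}, we drop the bounds on the variables and study
\[
  P(G):=\conv\{x\in\Z^V \mid Mx\le\onevec\}.
\]
This is a polyhedron with recession cone $\{r \mid Mr\le\zerovec\}$,
see~\cite[Section~16.2]{Schrijver86}. The next lemma, and the induction that
proves it, are from~\cite{CFHJW,CFHW}.

\begin{lemma}\label{lem:cube}
Every graph $G$ satisfies $\STAB(G)=P(G)\cap[0,1]^V$.
\end{lemma}

\begin{proof}
We show by induction on $|V|$ that each vertex $x$ of $P(G)\cap[0,1]^V$ lies
in $\STAB(G)$. Some coordinate $x_v$ is $0$ or $1$, since otherwise $x$ would
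be a fractional vertex of $P(G)$. The restriction of $x$ to $V\setminus\{v\}$
lies in $P(G-v)$, so by induction it is a convex combination of stable sets of
$G-v$. If $x_v=0$, we are done. If $x_v=1$, then $x$ vanishes on the neighbors
of $v$, and we add $v$ to each of these sets. \qed
\end{proof}

For $x\in P(G)$ we write $y:=\onevec-Mx\ge\zerovec$. An edge $uv$ is
\emph{tight} if $y_{uv}=0$, and \emph{slack} otherwise. For a walk $R$, let
$y(R)$ be the sum of $y$ along $R$. The following lemma is a graphic form of
an observation of Veselov and Chirkov~\cite{VC09} on bimodular programs.

\begin{lemma}\label{lem:vertex}
Let $G$ be connected with $\ocp(G)=1$. Then $P(G)$ is pointed. At each of its
vertices, some edge is slack and the tight edges form a connected spanning
subgraph of $G$.
\end{lemma}

\begin{proof}
Since $G$ is connected and not bipartite, $M$ has trivial kernel. So $P(G)$ is
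pointed, and only the fractional point $\frac12\onevec$ makes all edges tight.

Let $x$ be a vertex, and suppose that the spanning subgraph of tight edges is
disconnected. As $\ocp(G)=1$, one of its components has a node set $U$ such
that $G[U]$ is bipartite. Let $d$ be $1$ and $-1$ on the two color classes of
$G[U]$, and $0$ outside $U$. Then $Md$ is $\pm1$ on the edges leaving $U$, and
$0$ on all other edges. The edges leaving $U$ are slack and $x$ is integer, so
$x\pm d\in P(G)$, a contradiction. \qed
\end{proof}

We now describe the systems from which the formulation is built.

\begin{definition}
An \emph{odd weighting} $q$ of $G$ assigns an odd integer $q_{uv}=-q_{vu}$ to
each ordered pair $(u,v)$ of adjacent nodes. For a cycle $C$ with a direction
of traversal, $q(C)$ is the sum of $q$ along $C$. We say that $q$
\emph{covers} a point $x\in P(G)$ if $|q(C)|\le y(C)$ for every cycle $C$.
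\end{definition}

Given $q$, consider the following system in the variables $x,h\in\R^V$:
\begin{equation}\label{eq:system}
  x_u+x_v+h_v-h_u \le 1-q_{uv}
  \qquad\text{for all ordered pairs $(u,v)$ with $uv\in E$.}
\end{equation}
Each edge $uv$ contributes two inequalities, whose average is $x_u+x_v\le1$.

\begin{lemma}\label{lem:system}
Let $q$ be an odd weighting of a graph $G$.
\begin{enumerate}[(i)]
\item If $(x,h)$ satisfies~\eqref{eq:system}, then $x\in P(G)$.
\item If $q$ covers $x\in P(G)$, then $(x,h)$ satisfies~\eqref{eq:system} for
some $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the variables $a:=(x-h)/2$ and $b:=(x+h)/2$, the system reads
$a_u+b_v\le(1-q_{uv})/2$. The right-hand sides are integers. The matrix is the
incidence matrix of the bipartite double cover of $G$, so it is totally
unimodular. Hence every solution is a convex combination of integer solutions
$(a,b)$. For each of these, $x=a+b$ is integer and $Mx\le\onevec$. This
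proves~(i).

For~(ii), give each arc $(u,v)$ the length $y_{uv}-q_{uv}$. A directed cycle
with two arcs has length $2y_{uv}\ge0$, and any other directed cycle $C$ has
length $y(C)-q(C)\ge0$. So there is a potential $h$ with
$h_v-h_u\le y_{uv}-q_{uv}$ for all arcs, which is~\eqref{eq:system}. \qed
\end{proof}

\section{The extended formulation}
\label{sec:formulation}

It remains to cover the vertices of $P(G)$ by few odd weightings. This is the
content of our main lemma.

\begin{lemma}\label{lem:cover}
Let $G$, $W$ and $H$ be as in Theorem~\ref{thm:structure}. One can compute in
polynomial time odd weightings $q^e$ of $G$, one for each $e\in E(H)$, with
the following property. If a bridge $B$ contains an edge that is slack at a
vertex $x$ of $P(G)$, then $q^e$ covers $x$ for some $e\in E(K_B)$.
\end{lemma}

We postpone its proof to the next section, and first deduce the theorem.

\begin{proof}[of Theorem~\ref{thm:main}]
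The stable set polytope of $G$ is the product of those of its components, so
we may assume that $G$ is connected.

Suppose that $G-X$ is bipartite for some set $X$ of at most three nodes; we
can try all such sets. Fixing the coordinates in $X$ to $0$ or $1$ in
$\{x\in[0,1]^V \mid Mx\le\onevec\}$ gives at most eight polytopes. They are
integer by total unimodularity, and each has $O(n^2)$ inequalities. The convex
hull of their union is $\STAB(G)$, and Balas' disjunctive
formulation~\cite{Balas79} describes it with size $O(n^2)$.

So assume that $\oct(G)\ge4$, and apply Theorem~\ref{thm:structure} and
Lemma~\ref{lem:cover}. Write $n_B:=|V(B)|$. Let $I$ be the set of pairs
$(B,e)$ in which $B$ is a bridge and $e\in E(K_B)$. For $i=(B,e)\in I$, let
$S_i$ be the system~\eqref{eq:system} for $q^e$, with one change: for each
edge in a bridge $B'$ with $n_{B'}>n_B$, both inequalities become equations.
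Let $\lambda S_i$ be $S_i$ with its right-hand sides multiplied by $\lambda$.
We claim that
\begin{equation}\label{eq:EF}
\begin{gathered}
  x=r+\sum_{i\in I}x^i,\qquad Mr\le\zerovec,\qquad
  \sum_{i\in I}\lambda_i=1,\\
  \lambda_i\ge0 \ \text{ and } \ (x^i,h^i)\text{ satisfies }\lambda_iS_i
  \qquad\text{for all } i\in I
\end{gathered}
\end{equation}
is an extended formulation of $P(G)$ of size $O(n^2)$. It can be written down
in polynomial time, and by Lemma~\ref{lem:cube}, adding
$\zerovec\le x\le\onevec$ then gives the theorem.

\smallskip\noindent\emph{Correctness.}
Consider a solution of~\eqref{eq:EF}. If $\lambda_i>0$, then
$x^i/\lambda_i\in P(G)$ by Lemma~\ref{lem:system}(i). If $\lambda_i=0$, then
$Mx^i\le\zerovec$. So $x$ is a convex combination of points of $P(G)$ plus a
vector in the recession cone, and $x\in P(G)$.

For the converse, the projection of~\eqref{eq:EF} is convex and closed under
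adding vectors from the recession cone of $P(G)$. As $P(G)$ is pointed, it
suffices to consider a vertex $x$. By Lemma~\ref{lem:vertex}, some edge is
slack. Among the bridges containing a slack edge, choose $B$ with $n_B$
largest. By Lemmas~\ref{lem:cover} and~\ref{lem:system}(ii), there are
$e\in E(K_B)$ and $h$ such that $(x,h)$ satisfies~\eqref{eq:system} for $q^e$.
Every edge of a larger bridge is tight, so both of its inequalities hold with
equality. Thus $(x,h)$ satisfies $S_i$ for $i=(B,e)$. Set $\lambda_i=1$ and
$(x^i,h^i)=(x,h)$, and set the other auxiliary variables to zero.

\smallskip\noindent\emph{Size.}
By Theorem~\ref{thm:structure}(iii), the number of inequalities left in
$S_{(B,e)}$ is
\[
  \sum_{B':\,n_{B'}\le n_B} 2|E(B')|
  \ \le \sum_{B':\,n_{B'}\le n_B} n_{B'}^2
  \ \le\ n_B\sum_{B'}n_{B'}\ \le\ 6n\cdot n_B .
\]
Each bridge occurs in at most three pairs, so these numbers sum to at most
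$3(6n)^2$, and $|I|=O(n)$. The equations of $\lambda_iS_i$ are homogeneous in
the $2n+1$ variables $x^i,h^i,\lambda_i$, so Gaussian elimination selects at
most $2n+1$ of them that imply the rest. There are $|E|+O(n)$ other
constraints in~\eqref{eq:EF}. Hence the size is $O(n^2)$, even when each
equation is written as two inequalities. \qed
\end{proof}

\section{Odd weightings from winding numbers}
\label{sec:winding}

In this section we prove Lemma~\ref{lem:cover}. Let $p$ be a point of the
projective plane $\Pi$. Then $\Pi\setminus\{p\}$ is an open M\"obius band, and
we identify its first homology group with $\Z$. The \emph{winding number}
$\omega_p(Z)\in\Z$ of a closed curve $Z$ avoiding $p$ is its class in this
group. It does not change under deformations that avoid $p$. We use two
standard properties.

\begin{lemma}\label{lem:winding}
Let $Z$ be a closed curve in $\Pi\setminus\{p\}$.
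\begin{enumerate}[(i)]
\item $\omega_p(Z)$ is odd if and only if $Z$ is non-contractible in $\Pi$.
\item $Z$ meets every one-sided simple closed curve $\gamma$ through $p$ at
least $|\omega_p(Z)|$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
The core of the band has winding number $\pm1$ and generates
$\pi_1(\Pi)=\Z_2$, which gives~(i). For~(ii), we may assume after a
homeomorphism that $\gamma$ is a projective line. Send each point $z\ne p$ to
the line through $p$ and $z$. This is a homotopy equivalence from the band to
the circle of lines through $p$. It turns $Z$ into a map between circles of
degree $\pm\omega_p(Z)$, which takes the value $\gamma$ at least
$|\omega_p(Z)|$ times. \qed
\end{proof}

\subsection{Constructing the weightings}

Draw $G$ in $\Pi$, with crossings allowed, as follows. The nodes of $W$ keep
their positions in the embedding of $H$, and the rest of each bridge $B$ is
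drawn inside the open face $f_B$. For each edge $e$ of $H$, choose a point
$p_e$ in its interior and write $\omega_e:=\omega_{p_e}$. The drawing of $G$
avoids all these points.

A cycle of $G$ with at most one node in $W$ lies in a bridge $B$. It is even
and can be contracted within $f_B$, so all its winding numbers are zero. Any
other cycle $C$ is a concatenation of $W$-paths. By
Theorem~\ref{thm:structure}(i) and~(ii), we can deform each such path
$R\subseteq B$ within $f_B$, keeping its ends fixed, until it runs closely
alongside the edge $e_R$. We call this \emph{straightening} $C$. It changes no
winding number $\omega_e(C)$. It also shows that $C$ is homotopic in $\Pi$ to
a closed walk of $H$ with the same parity as $C$. Since $H$ has a parity
embedding, Lemma~\ref{lem:winding}(i) gives
\begin{equation}\label{eq:parity}
  \omega_e(C)\equiv|E(C)| \pmod 2
  \qquad\text{for every cycle $C$ of $G$.}
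\end{equation}

Fix a spanning tree of $G$, and set $q^e_{uv}=-q^e_{vu}=\pm1$ arbitrarily on
its edges. Give each other edge the value that makes $q^e(C)=\omega_e(C)$ hold
for its fundamental cycle $C$. By~\eqref{eq:parity} this value is odd, so
$q^e$ is an odd weighting. The fundamental cycles generate the integer cycle
space, on which both $q^e$ and $\omega_e$ are additive. Therefore
\begin{equation}\label{eq:q}
  q^e(C)=\omega_e(C)\qquad\text{for every cycle $C$ of $G$.}
\end{equation}

To compute $\omega_e(C)$, take the barycentric subdivision of the embedding,
with $p_e$ as the midpoint of $e$. Route each $W$-path of $C$ through the
center of its face. Deleting the open star of $p_e$ leaves a triangulated
M\"obius band of size $O(n)$, in which $C$ is now a closed walk. Its homology
class is found in polynomial time by integer linear
algebra~\cite[Chapter~5]{Schrijver86}.

\subsection{Covering the vertices}

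\begin{proof}[of Lemma~\ref{lem:cover}]
Let $x$ be a vertex of $P(G)$, and let $st$ be a slack edge in the bridge $B$.
Since $x$ is integer, every $u$--$v$ walk $R$ in $G$, of length $|R|$,
satisfies
\begin{equation}\label{eq:walk}
  y(R)\equiv|R|+x_u+x_v\pmod 2.
\end{equation}
Let $F$ be the set of edges $uv$ of $H$ whose parity differs from that of
$x_u+x_v$. By~\eqref{eq:walk}, a $W$-path $R$ has $e_R\in F$ if and only if
$y(R)$ is odd. By Lemma~\ref{lem:vertex}, any two nodes of $W$ are joined by a
path of tight edges, so $H-F$ is connected.

We first find an edge $e\in E(K_B)\cap F$. As the tight edges form a connected
spanning subgraph, $x$ takes only two values, and their sum is $1$. Hence
$x_s=x_t$, and $y_{st}$ is odd. Follow tight paths from $s$ and from $t$ until
they first reach $W$, say at $u$ and $v$. Together with $st$ they form a
$u$--$v$ walk $R$ in $B$ with $y(R)$ odd, so $|R|\not\equiv x_u+x_v \pmod 2$.
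Since $B$ is bipartite, $u\ne v$ and the edge $e=uv$ of $K_B$ has the parity
of $|R|$. Thus $e\in F$.

Next, draw the dual graph of $H$ so that the dual of each edge $g$ crosses $g$
at $p_g$. Each facial cycle of $H$ bounds a disk and hence is even. The
numbers $x_u+x_v$ also have an even sum over its edges, so it contains an even
number of edges of $F$. The duals of the edges in $F$ therefore form a graph
with even degrees, in which the dual of $e$ lies on a cycle $\gamma$. Since
$H-F$ is connected, some cycle of $H$ has $e$ as its only edge in $F$. This
cycle crosses $\gamma$ exactly once. So $\gamma$ does not separate $\Pi$, and
it is a one-sided simple closed curve through $p_e$.

Finally, let $C$ be a cycle of $G$. If it has at most one node in $W$, then
$q^e(C)=0\le y(C)$. Otherwise, straighten $C$. Each of its $W$-paths $R$ now
meets $\gamma$ once if $\gamma$ crosses $e_R$, and not at all otherwise. In
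the first case $e_R\in F$, so $y(R)\ge1$. Hence the straightened curve meets
$\gamma$ at most $y(C)$ times. By~\eqref{eq:q} and
Lemma~\ref{lem:winding}(ii),
\[
  |q^e(C)|=|\omega_e(C)|\le y(C).
\]
So $q^e$ covers $x$. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ17}
Artmann, S., Weismantel, R., Zenklusen, R.: A strongly polynomial algorithm
for bimodular integer linear programming. In: Proc.\ STOC 2017,
pp.~1206--1219 (2017)

\bibitem{Balas79}
Balas, E.: Disjunctive programming. Ann. Discrete Math. \textbf{5}, 3--51
(1979)

\bibitem{BT07}
Bessy, S., Thomass\'e, S.: Spanning a strong digraph by $\alpha$ circuits: a
proof of Gallai's conjecture. Combinatorica \textbf{27}(6), 659--667 (2007)

\bibitem{CFHJW}
Conforti, M., Fiorini, S., Huynh, T., Joret, G., Weltge, S.: The stable set
problem in graphs with bounded genus and bounded odd cycle packing number.
In: Proc.\ SODA 2020, pp.~2896--2915 (2020)

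\bibitem{CFHW}
Conforti, M., Fiorini, S., Huynh, T., Weltge, S.: Extended formulations for
stable set polytopes of graphs without two disjoint odd cycles. Math. Program.
\textbf{192}, 547--566 (2022). arXiv:1911.12179

\bibitem{FJWY}
Fiorini, S., Joret, G., Weltge, S., Yuditsky, Y.: Integer programs with
bounded subdeterminants and two nonzeros per row. J. ACM \textbf{72}(1) (2025)

\bibitem{FKM}
Fiorini, S., Kober, S., McFarland, C.: Odd faces as a parameter for maximum
independent set in embedded graphs. arXiv:2611.21256 (2026)

\bibitem{Gerards89}
Gerards, A.M.H.: A min-max relation for stable sets in graphs with no
odd-$K_4$. J. Combin. Theory Ser. B \textbf{47}(3), 330--348 (1989)

\bibitem{Gerards94}
Gerards, A.M.H.: An orientation theorem for graphs. J. Combin. Theory Ser. B
\textbf{62}(2), 199--212 (1994)

\bibitem{GKS95}
Grossman, J.W., Kulkarni, D.M., Schochetman, I.E.: On the minors of an
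incidence matrix and its Smith normal form. Linear Algebra Appl.
\textbf{218}, 213--224 (1995)

\bibitem{KO13}
Kawarabayashi, K., Ozeki, K.: A simpler proof for the two disjoint odd cycles
theorem. J. Combin. Theory Ser. B \textbf{103}(3), 313--319 (2013)

\bibitem{MT01}
Mohar, B., Thomassen, C.: Graphs on Surfaces. Johns Hopkins University Press,
Baltimore (2001)

\bibitem{PWX}
Paat, J., Walsh, Z., Xu, L.: Extended formulations for the integer hull of
strictly $\Delta$-modular cographic polyhedral cones. arXiv:2311.06017 (2023)

\bibitem{Schrijver86}
Schrijver, A.: Theory of Linear and Integer Programming. Wiley, Chichester
(1986)

\bibitem{Sebo07}
Seb\H{o}, A.: Minmax relations for cyclically ordered digraphs. J. Combin.
Theory Ser. B \textbf{97}(4), 518--552 (2007)

\bibitem{Seymour95}
Seymour, P.D.: Matroid minors. In: Handbook of Combinatorics, pp.~527--550.
Elsevier, Amsterdam (1995)

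\bibitem{Slilaty07}
Slilaty, D.: Projective-planar signed graphs and tangled signed graphs.
J. Combin. Theory Ser. B \textbf{97}(5), 693--717 (2007)

\bibitem{VC09}
Veselov, S.I., Chirkov, A.J.: Integer program with bimodular matrix. Discrete
Optim. \textbf{6}(2), 220--222 (2009)

\end{thebibliography}
\end{document}
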